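# Stability limit of the coexisting clusters in the Kuramoto model with inertia

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the stability of the clusters of locked oscillators that coexist in the hysteretic region of the fully coupled Kuramoto model with inertia, in the thermodynamic limit. An exact dispersion relation is derived and then analyzed rigorously for large mass $m$ and a smooth, even, unimodal frequency distribution $g$. The cluster with maximal locking frequency $\Omega_0$ exists up to couplings of order $m$. We prove that it loses stability much earlier, at
$$K_W=\sqrt{\frac{2m}{\pi g(\Omega_0)|g'(\Omega_0)|}},$$
up to a correction of order $\ln m$. Below this coupling there is no growing mode. Above it, a wave carried by the slowest drifting oscillators is amplified and the order parameter oscillates; we give the frequency and the growth rate. The instability persists up to any fixed relative distance from the forward synchronization curve. For large inertia, each cluster is therefore stable on only a vanishing fraction of its interval of existence.

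## I. Introduction

The Kuramoto model [1] is the standard setting for the study of synchronization in heterogeneous populations. Above a critical coupling it displays a stationary state in which locked and drifting oscillators coexist. The spectrum of this state was described by Mirollo and Strogatz [2], and a criterion for its nonlinear stability was proved in [3].

With an inertial term the transition becomes hysteretic, as shown by Tanaka, Lichtenberg, and Oishi (TLO) [4]. Olmi, Navas, Boccaletti, and Torcini [5] found that the region between the two TLO curves is filled by stationary clusters, labelled by their maximal locking frequency $\Omega_0$. These states appeared stable in simulations, and their linear stability was left as an open problem. The same work related the oscillations of the order parameter at large mass to secondary clusters of whirling oscillators.

Later stability and bifurcation analyses have concerned the incoherent state and its neighbourhood [6,7]. For the coherent states, Gao and Efstathiou refined the self-consistent equations [8]. They also described the secondary clusters by imposing a periodic mean field, and conjectured that these appear in the forward process because the steady state becomes unstable [9]. Kim, Lee, and Son estimated an onset mass $m\simeq3.865$ from an averaged self-consistent equation [10], and further simulations are reported in [11]. To our knowledge, no stability threshold has been derived for the clusters of [5].

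Our aim is to obtain this threshold for large inertia. The mechanism is a resonant instability of the Penrose type [12], produced by the sharp edge of the drifting population. Similar modes are known in self-gravitating discs [13]. Here the instability competes with friction, and the competition selects the scale $K\sim\sqrt m$. In Sect. II we introduce the model and the clusters. The dispersion relation is derived in Sect. III, and the threshold in Sect. IV. Couplings proportional to the mass are treated in Sect. V, together with the nonlinear growth of the instability. The results are discussed in Sect. VI, and one technical estimate is proved in the Appendix.

## II. Model and Cluster States

We consider the limit $N\to\infty$ of
$$m\ddot\theta_i+\dot\theta_i=\Omega_i+\frac KN\sum_j\sin(\theta_j-\theta_i).\tag{1}$$
The density $g$ of the natural frequencies is even and $C^2$, with $g'<0$ for $\Omega>0$ and $g,g',g''=O(\Omega^{-2})$ at infinity. The Gaussian and the Lorentzian are included. The order parameter is $Z=\langle e^{i\theta}\rangle$, where brackets denote the population average.

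If $Z=r>0$ is constant, each oscillator obeys
$$\ddot\theta+\epsilon\dot\theta+\eta\sin\theta=\epsilon\Omega,\qquad \epsilon=\frac1m,\quad\kappa=\frac Km,\quad\eta=\kappa r.\tag{2}$$
This equation has the fixed point $\theta_L=\arcsin(\Omega/Kr)$ for $|\Omega|\le\Omega_D=Kr$. It has a running limit cycle for $|\Omega|>\Omega_P\simeq(4/\pi)\sqrt\eta$ [4,14]. We write the cycle as $\theta=\Theta(\psi)$ with $\dot\psi=\nu(\Omega)$. Its velocity is $v=\dot\theta$, and $\langle\cdot\rangle_\psi$ is the average over it.

Following [5], a *cluster* is a stationary state with $\Omega_P<\Omega_0\le\Omega_D$ in which the oscillators with $|\Omega|<\Omega_0$ sit at $\theta_L$, while the others are uniformly distributed in $\psi$. Self-consistency requires
$$r=r_L+r_D=\int_{-\Omega_0}^{\Omega_0}g\cos\theta_L\,d\Omega+2\int_{\Omega_0}^\infty g\,\langle\cos\Theta\rangle_\psi\,d\Omega.\tag{3}$$
No approximation of $r_D$ is made. At fixed $\Omega_0$, each value of the product $Kr$ determines $r$ and then $K$. The resulting curve joins the backward TLO curve, $Kr=\Omega_0$, to the forward one, $Kr\simeq\pi^2m\Omega_0^2/16$.

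From now on $\Omega_0>0$ is fixed and $\nu_0=\nu(\Omega_0)$. Unless otherwise stated, constants depend only on $g$ and $\Omega_0$. Note that $r\le1$ implies $\eta\le\kappa$ and $K\ge\Omega_0$.

## III. Mean Field Theory

### A. The Dispersion Relation

We displace each trajectory $\theta^0(t)$ of the cluster by $\xi(t)$, and write $Z=r+X_\parallel+iX_\perp$. With $a_\parallel=-\sin\theta^0$ and $a_\perp=\cos\theta^0$, the linearized dynamics is
$$\ddot\xi+\epsilon\dot\xi+\eta\cos\theta^0\,\xi=\kappa(a_\parallel X_\parallel+a_\perp X_\perp),\qquad X_{\parallel,\perp}=\langle a_{\parallel,\perp}\,\xi\rangle.\tag{4}$$

For a drifting oscillator, $v$ solves the homogeneous equation. Reduction of order gives the second solution $e^{-\epsilon t}vM$, where
$$M(t)=\epsilon\int_0^\infty\frac{e^{-\epsilon\tau}\,d\tau}{v(t+\tau)^2},\qquad \dot M=\epsilon(M-v^{-2}).$$
The Green function is therefore
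$$G(t,t')=\epsilon^{-1}v(t)v(t')\left[M(t')-e^{-\epsilon(t-t')}M(t)\right].\tag{5}$$
For a given cluster it is bounded uniformly in $\Omega$, and so is the Green function of the locked oscillators.

The symmetry $(\theta,\Omega)\to(-\theta,-\Omega)$ decouples the two components. Thus $X_\parallel$ and $X_\perp$ each satisfy a scalar Volterra equation $X=k*X+(\text{initial data})$ with a bounded kernel $k$. Let $D=1-\hat k$, where the hat denotes the Laplace transform. For $a=a_\parallel$ or $a_\perp$,
$$D(\lambda)=1-\kappa\Lambda-2\kappa\int_{\Omega_0}^\infty g\chi\,d\Omega,\qquad \Lambda=\int_{-\Omega_0}^{\Omega_0}\frac{a(\theta_L)^2g\,d\Omega}{z+\eta\cos\theta_L}.\tag{6}$$
Here $z=\lambda^2+\epsilon\lambda$ and $\chi=\langle a\,\mathcal L_\lambda^{-1}a\rangle_\psi$, with
$$\mathcal L_\lambda=(\lambda+\nu\partial_\psi)^2+\epsilon(\lambda+\nu\partial_\psi)+\eta\cos\Theta.$$

To evaluate $\chi$, let $p_n$ and $q_n$ be the Fourier coefficients in $\psi$ of $p=av$ and $q=avM$. Since $p$ is a total time derivative, $p_0=0$. Define real numbers $\alpha_n=\alpha_{-n}$ and $\beta_n=-\beta_{-n}$ by $\bar p_nq_n=\alpha_n+i\epsilon\beta_n$. With $s=\lambda+\epsilon/2$, Eq. (5) gives
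$$\chi=\frac1\epsilon\sum_{n\ne0}\left[\frac{\bar p_nq_n}{\lambda+in\nu}-\frac{p_n\bar q_n}{\lambda+\epsilon+in\nu}\right]=\sum_{n\neq0}\frac{\alpha_n+2i\beta_n(s+in\nu)}{(s+in\nu)^2-\epsilon^2/4}.\tag{7}$$
Equations (6) and (7) are exact for every mass.

A zero of $D_\parallel$ or $D_\perp$ with $\mathrm{Re}\,\lambda>0$ gives a growing solution of Eq. (4). Conversely, the Paley–Wiener theorem [15] states that an integrable kernel with $1-\hat k\ne0$ on $\mathrm{Re}\,\lambda\ge0$ has an integrable resolvent. We apply it to $e^{-\gamma t}k$. If there are no zeros with $\mathrm{Re}\,\lambda>0$, every solution of Eq. (4) with bounded initial data is then $O(e^{\gamma t})$ for every $\gamma>0$. In this case we call the cluster *spectrally stable*.

### B. The Drifting Oscillators at Large Mass

For $\Omega\ge\Omega_0$ put $v=\Omega V(\theta)$, $\tilde\epsilon=\epsilon/\Omega$ and $\tilde\eta=\eta/\Omega^2$. Equation (2) becomes
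$$VV'=\tilde\epsilon(1-V)-\tilde\eta\sin\theta.$$
A positive periodic solution has mean one in $\theta$. Since two solutions cannot cross, it is unique.

We look for it in the form $V^2=2(E+\tilde\eta\cos\theta+\tilde\epsilon U)$, where $U$ is periodic, has zero mean, and satisfies $U'=1-V$. At $\tilde\epsilon=0$ this selects the rotating pendulum orbit of action $(2\pi)^{-1}\oint v\,d\theta=\Omega$, which exists for $\tilde\eta<\pi^2/16$. The mean of $V$ has a positive derivative with respect to $E$, so the implicit function theorem applies to $(E,U)$. Hence the cycle is smooth in $(\psi,\tilde\epsilon,\tilde\eta)$ in a neighbourhood of $\{\tilde\epsilon=0,\ 0\le\tilde\eta<\pi^2/16\}$.

Write $M=M_0+\epsilon\tilde M$, where $M_0=\langle v^{-2}\rangle_\psi$ and $\tilde M_n=(v^{-2})_n/(\epsilon-in\nu)$ for $n\ne0$. Then
$$\alpha_n+i\epsilon\beta_n=M_0|p_n|^2+\epsilon\,\bar p_n(p\tilde M)_n.$$
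Thus $\alpha_n$ and $\Omega\beta_n$ are smooth in $(\tilde\epsilon,\tilde\eta)$, including at $\tilde\epsilon=0$. They decay faster than any power of $n$, together with their derivatives.

At $\tilde\eta=0$ we have $V=1$, $\tilde M=0$ and $\alpha_{\pm1}=1/4$, while $p_n=0$ for $|n|\ge2$. For small $\eta$ it follows that $r_D=O(\eta)$. Since $V$ has mean one, we also have $\nu=\Omega[1+O(\tilde\eta^2)]$.

We now take $\nu$ as the independent variable and define
$$f_n=2g\alpha_n\frac{d\Omega}{d\nu},\qquad b_n=2g\beta_n\frac{d\Omega}{d\nu},\qquad\|\varphi\|=\sup_{\nu\ge\nu_0}\nu^2(|\varphi|+|\varphi'|).$$
For small $\epsilon$ and $\eta$, the preceding remarks give
$$\begin{gathered}f_1(\nu_0)=\tfrac12g(\Omega_0)+O(\eta),\qquad f_1'(\nu_0)=\tfrac12g'(\Omega_0)+O(\eta),\\ \|f_{\pm1}\|+\|f_{\pm1}'\|\le C,\qquad\|b_{\pm1}\|\le C\eta,\\ \|f_n\|+\|f_n'\|+\|b_n\|\le C\eta^2n^{-4}\qquad(|n|\ge2).\end{gathered}\tag{8}$$
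We also need the following inequality, proved in the Appendix for small $\epsilon$ and $\eta$:
$$|\epsilon\,b_n(\nu_0)|\le f_n(\nu_0)\qquad\text{for all }n\ge1.\tag{9}$$

### C. The Edge of the Drifting Population

Set $\lambda=-i\omega$, so that growth corresponds to $\mathrm{Im}\,\omega>0$. We use the functions
$$\mathcal C[\varphi](\omega)=\int_{\nu_0}^\infty\frac{\varphi(\nu)\,d\nu}{\nu-\omega},\qquad\ell(x)=\int_0^1\frac{du}{x+i\epsilon u}=\frac1{i\epsilon}\log\Big(1+\frac{i\epsilon}x\Big).$$
In Eq. (7) we write $[w(w-i\epsilon)]^{-1}=\int_0^1(w-i\epsilon u)^{-2}du$ with $w=n\nu-\omega$. An integration by parts in $\nu$ then gives
$$\begin{aligned}D=1-\kappa\Lambda+\sum_{n\ne0}\frac\kappa n\Big\{&-f_n(\nu_0)\,\ell(\omega-n\nu_0)+\frac1n\int_0^1\mathcal C[f_n']\Big(\frac{\omega+i\epsilon u}n\Big)du\\&-\mathcal C[b_n]\Big(\frac\omega n\Big)-\mathcal C[b_n]\Big(\frac{\omega+i\epsilon}n\Big)\Big\}.\end{aligned}\tag{10}$$
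The first term in braces is the contribution of the edge $\Omega=\Omega_0$.

We recall some elementary properties of Cauchy integrals. If $\varphi$ is real and $\|\varphi\|<\infty$, then $\mathcal C[\varphi]$ is continuous on $\mathrm{Im}\,\omega\ge0$ except at $\nu_0$, and it vanishes at infinity. On the real axis its imaginary part is $\pi\varphi(\omega)$ for $\omega>\nu_0$ and zero for $\omega<\nu_0$. With $x=\omega-\nu_0$ and $\ln^+=\max(\ln,0)$,
$$\begin{aligned}\mathcal C[\varphi]&=\varphi(\nu_0)\ln^+(1/|x|)+O(\|\varphi\|),\\ \mathrm{Im}\,\mathcal C[\varphi]&=\varphi(\nu_0)(\pi-\arg x)+O\big(\|\varphi\|\,|x|\ln(1/|x|)\big)\qquad(|x|\le1/2).\end{aligned}\tag{11}$$

Unstable zeros will be located by the following criterion.

**Half-disc criterion.** *For $B>0$ let $\Delta(B)=\{x:|x-B|\le B/2,\ \mathrm{Im}\,x\ge0\}$. Let $T$ be continuous on $\Delta(B)$ and analytic inside. Suppose that $|T-B|<B/2$ on $\Delta(B)$ and that $\mathrm{Im}\,T>0$ on the diameter. Then $x-T(x)$ has exactly one zero in $\Delta(B)$, which is simple and interior.*

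Indeed, take an interior point $x_c$ and $0\le u\le1$. The point $(1-u)T(x)+ux_c$ always lies in the open disc, and it has positive imaginary part when $x$ is on the diameter. It therefore differs from $x$ on the whole boundary. Hence $x-T(x)$ has the same winding number as $x-x_c$, namely one.

## IV. Linear Stability Limit for the Clusters

Let
$$K_W=\sqrt{\frac{2m}{\pi g(\Omega_0)|g'(\Omega_0)|}},\qquad\rho=\frac1K+\frac Km\ln\frac mK.\tag{12}$$

**Result 1.** *There are positive constants $C_0$, $\kappa_0$ and $m_0$ such that the following holds for $m\ge m_0$.*

*(a) Every cluster with $K\le K_W-C_0\ln m$ is spectrally stable.*

*(b) If $K_W+C_0\ln m\le K\le\kappa_0m$, each of $D_\parallel$ and $D_\perp$ has a pair of simple zeros $\gamma\pm i\omega_W$ with $\gamma>0$, where*
$$\gamma=\frac1{2m}\left[\frac{K^2}{K_W^2}\big(1+O(\rho)\big)-1\right],\qquad\omega_W=\Omega_0+\frac{Kg(\Omega_0)}{2m}\big(1+O(\rho)\big).\tag{13}$$
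*For $K\le2K_W$ there are no other zeros with $\mathrm{Re}\,\lambda>0$.*

The proof has three steps. In the first two we assume $K\le2K_W$, so that $\kappa=O(m^{-1/2})$, and we confine the possible unstable zeros to a small half-disc. In the third we analyze this half-disc.

### A. Slow Modes

Let $|\lambda|\le\nu_0/2$ and $\mathrm{Re}\,\lambda>0$, so that $z\notin(-\infty,0]$. The last sum in Eq. (7) is even in $s$, which is the usual symmetry of uniformly damped Hamiltonian systems [16]. It is real for real $s$, and it is analytic and bounded for $|s|\le3\nu_0/4$. Since $z=s^2-\epsilon^2/4$, we can write
$$D=1-\kappa\Lambda(z)-\kappa\Phi(z),$$
where $\Phi$ is real on the real axis and $|\Phi|,|\Phi'|\le C$ for $|z|\le\nu_0^2/3$.

Wherever $\mathrm{Re}\,D\le1/4$ we have $\kappa|\Lambda|\ge1/2$. The Cauchy–Schwarz inequality then gives
$$I(z):=\int_{-\Omega_0}^{\Omega_0}\frac{a^2g\,d\Omega}{|z+\eta\cos\theta_L|^2}\ge|\Lambda|^2\ge\frac1{4\kappa^2}.$$
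At such points $\mathrm{Im}\,D/\mathrm{Im}\,z\ge\kappa(I-C)>0$ if $z$ is not real, and $dD/dz\ge\kappa(I-C)>0$ if $z>0$. Non-real zeros are thus excluded, and a positive zero would force $D(0^+)<0$. It remains to show that $D(0^+)\ge0$ for both components.

For $D_\perp$, the identity $\mathcal L_\lambda1=z+\eta\cos\Theta$ gives
$$\eta\chi=\langle\cos\Theta\rangle_\psi-z\,\langle\cos\Theta\;\mathcal L_\lambda^{-1}1\rangle_\psi.$$
The last average stays bounded as $\lambda\to0$, by Eq. (5) and $p_0=0$. Therefore $D_\perp(0^+)=1-(r_L+r_D)/r=0$, as expected from rotational invariance.

For $D_\parallel$, Eq. (3) gives
$$rD_\parallel(0^+)=\int_{-\Omega_0}^{\Omega_0}\frac{\cos2\theta_L}{\cos\theta_L}\,g\,d\Omega+O(\kappa).$$
The fraction equals $d(\Omega\cos\theta_L)/d\Omega$. After an integration by parts, and using $Kr\ge\Omega_0$, the integral is at least
$$2\int_0^{\Omega_0}\Omega\sqrt{1-\Omega^2/\Omega_0^2}\;|g'|\,d\Omega>0.$$
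Hence $D_\parallel(0^+)>0$, and there are no slow unstable modes.

### B. Fast Modes

Now let $|\omega|\ge\nu_0/2$ and $\mathrm{Im}\,\omega>0$. Since zeros come in conjugate pairs in $\lambda$, we may take $\mathrm{Re}\,\omega\ge0$. Choose $n\ge1$ so that $n\nu_0$ is closest to $\omega$, and put
$$x=\omega-n\nu_0,\qquad L=\ln^+(\epsilon/|x|).$$
By Eqs. (8) and (11), the locked term and all the other harmonics contribute $O(\kappa)$ to Eq. (10). Consequently
$$D=1-\frac\kappa n\big[f_n(\nu_0)\ell(x)+b_n(\nu_0)L\big]+O(\kappa\ln m).\tag{14}$$
Moreover $\ell(x)=-imL+O(m)$, uniformly for $\mathrm{Im}\,x\ge0$.

If $n\ge2$, this gives
$$D=1+\frac{KL}n\big[if_n(\nu_0)-\epsilon b_n(\nu_0)\big]+O(K\eta^2+\kappa\ln m).$$
By Eq. (9), the first two terms together have modulus at least $1/\sqrt2$ for every $L\ge0$. The remainder tends to zero as $m\to\infty$, so $D\ne0$.

If $n=1$, write $f=f_1(\nu_0)$ and define $R$ by
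$$D=R(x)-\kappa f\ell(x).$$
Equation (14) gives $\mathrm{Im}\,D=KfL+O(K)$, so that $L\le C$ at any zero. There $R=1+O(\kappa\ln m)$.

The equation $D=0$ reads $\log(1+i\epsilon/x)=iY$ with $Y=R/(Kf)$. In particular $|\mathrm{Re}\,Y|<\pi$ and $\mathrm{Im}\,Y=O(\epsilon\ln m)$. Solving for $x$, we obtain
$$x=T(x):=\frac{i\epsilon}{e^{iY}-1}=-\frac{i\epsilon}2+\frac{\kappa f}{R(x)}+\epsilon\,\sigma(Y),\qquad\sigma(Y)=\frac12\cot\frac Y2-\frac1Y.\tag{15}$$
The function $\sigma$ is analytic for $|Y|<2\pi$ and real on the real axis. Hence $\mathrm{Im}\,x=-\epsilon/2+O(\kappa^2\ln m)$.

A zero with $\mathrm{Im}\,x>0$ therefore requires
$$K\ge c\sqrt{m/\ln m}\tag{16}$$
for some constant $c>0$. In that case Eq. (15) gives $x=\kappa f[1+o(1)]$, so that $x\in\Delta(\kappa f)$.

### C. The Edge Mode

In this step we assume only that $K$ is large and $\kappa$ is small, so that $\rho$ is small. On $\Delta(\kappa f)$ we have $|x|\asymp\kappa$. The contributions to $R-1$ in Eq. (10) are as follows.

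- The locked term and the harmonic $n=-1$ are $O(\kappa)$. Their imaginary parts are $O(\kappa^2)$, since $\mathrm{Im}\,\omega$ and $\epsilon$ are $O(\kappa)$ and their denominators stay away from zero.
- The terms containing $b_1$ are $O(\kappa^2\ln(1/\kappa))$.
- The harmonics $|n|\ge2$ are $O(\kappa^3)$.
- The term containing $f_1'$ is given by Eq. (11), with $\arg(x+i\epsilon u)=\arg x+O(1/K)$.

Adding them, we find
$$R=1+O\big(\kappa\ln(1/\kappa)\big),\qquad\mathrm{Im}\,R=\kappa f_1'(\nu_0)\big[\pi-\arg x+O(\rho)\big].\tag{17}$$
It follows that $Y=O(1/K)$ and $T=\kappa f[1+O(\rho)]$ on the half-disc. Because $Y$ is small, the zeros of $D$ there coincide with those of $x-T(x)$, including multiplicity.

On the diameter $\arg x=0$, and at any fixed point of $T$ we have $\arg x=O(\rho)$. At all these points, Eqs. (8), (15) and (17) give
$$\mathrm{Im}\,T=-\frac\epsilon2+\pi\kappa^2f\,|f_1'(\nu_0)|\,\big(1+O(\rho)\big)=\frac1{2m}\left[\frac{K^2}{K_W^2}\big(1+O(\rho)\big)-1\right].\tag{18}$$

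For $c\sqrt{m/\ln m}\le K\le2K_W$ we have $\rho=O(m^{-1/2}\ln m)$. If $C_0$ is large enough, the expression (18) is negative in this range whenever $K\le K_W-C_0\ln m$. No fixed point can then have $\mathrm{Im}\,x>0$. Together with the two previous steps, this proves (a).

If instead $K_W+C_0\ln m\le K\le\kappa_0m$ with $\kappa_0$ small, the expression (18) is positive. The half-disc criterion gives exactly one zero. Equation (13) follows from Eq. (18) and $\nu_0=\Omega_0+O(\eta^2)$. For $K\le2K_W$ the two previous steps exclude any other unstable pair. This proves (b). ∎

Equation (18) has a simple interpretation. The edge supports a wave whose frequency lies just inside the drifting band. Since $g'<0$, the oscillators in resonance with it amplify the wave at the rate $\pi K^2g|g'|/(4m^2)$. Friction damps it at the rate $1/(2m)$, and the two effects balance at $K_W$.

For the Gaussian and the Lorentzian of unit width we obtain, respectively,
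$$K_W^G=2\sqrt{\frac m{\Omega_0}}\;e^{\Omega_0^2/2},\qquad K_W^L=\sqrt{\frac{\pi m(1+\Omega_0^2)^3}{\Omega_0}}.\tag{19}$$
In the Gaussian case the threshold is smallest at $\Omega_0=1/\sqrt2$, where $K_W^G\simeq3.05\sqrt m$. For comparison, the incoherent state is linearly stable up to $K\simeq2m$ [5,6].

## V. Couplings Proportional to the Mass

Result 1 covers $K\le\kappa_0m$. We now show that stability is not recovered at larger couplings.

**Result 2.** *For each $\delta>0$ there is $m_\delta$ such that, for $m\ge m_\delta$, the function $D_\parallel$ has a zero with $\mathrm{Re}\,\lambda>0$ for every cluster with*
$$K\ge K_W+C_0\ln m,\qquad Kr\le(1-\delta)\,\frac{\pi^2}{16}\,m\Omega_0^2.$$
*For those with $K\ge\kappa_0m$, the number of such zeros tends to infinity with $m$, uniformly.*

### A. The Conservative Limit

By Result 1 and compactness, it suffices to consider a sequence of clusters with $m\to\infty$, $\kappa\ge\kappa_0$, and $\eta$ tending to a limit smaller than $\pi^2\Omega_0^2/16$. We must show that the number of unstable zeros diverges along it. In this subsection constants may depend on the limit.

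The limit of $\eta$ is positive. Indeed, for small $\eta$ Eq. (3) bounds $r$ from below, so $\eta\to0$ would imply $\kappa\to0$. In particular $Kr\to\infty$ and $\theta_L\to0$.

The cycles converge to pendulum orbits with action $\Omega$ and angle $\psi$. On these orbits $d\nu/d\Omega=\nu^2\langle v^{-2}\rangle_\psi>0$. Also $\langle\cos\Theta\rangle_\psi=S'(\Omega)$, where $S=(2\pi)^{-1}\oint v\cos\theta\,d\theta$ satisfies $0\le S<\Omega$. An integration by parts in Eq. (3) gives
$$\lim r\ge2g(\Omega_0)\,[\Omega_0-S(\Omega_0)]>0.$$
Hence $\kappa$ also has a finite positive limit.

By Sect. III B, $D_\parallel$ converges locally uniformly on $\mathrm{Re}\,\lambda>0$ to a function $D^0$. This is given by Eq. (6) with $\epsilon=0$ and $\Lambda=0$. We evaluate it in action-angle variables, as is customary for the Hamiltonian mean field model [17].

Choose $\Theta(0)=0$ and expand $A=\cos\Theta=\sum A_ne^{in\psi}$, with real $A_n$. The force $e^{\lambda t}a_\parallel$ adds $-e^{\lambda t}A$ to the Hamiltonian. The first-order changes of the action and of the angle are $\partial_\psi W$ and $-\partial_\Omega W$, where
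$$W=e^{\lambda t}\sum_n\frac{A_ne^{in\psi}}{\lambda+in\nu}.$$
Averaging the resulting change of $A$ gives $\chi=\partial_\Omega\sum_nnA_n^2/(n\nu-\omega)$. An integration by parts yields
$$D^0=1-\sum_{n\ne0}\frac{B_n}{\omega-n\nu_0}+\sum_{n\ne0}\frac1n\,\mathcal C[\varphi_n]\Big(\frac\omega n\Big),\tag{20}$$
where
$$B_n=2\kappa\,g(\Omega_0)\,nA_n(\Omega_0)^2,\qquad\varphi_n=2\kappa\,g'\,nA_n^2\,\frac{d\Omega}{d\nu}.$$
Both $B_n$ and $\|\varphi_n\|$ decay faster than any power of $n$.

We need two facts about the coefficients. First, $A_1>0$ for every $\Omega$, because $A$ is even and strictly decreasing on $(0,\pi)$. Thus $\varphi_1<0$, while $\varphi_n\le0$ for all $n\ge1$.

Second, $B_n>0$ for infinitely many $n$. If $\mathcal E$ is the pendulum energy, then $\dot A^2=2(1-A^2)(\mathcal E+\eta A)$. A trigonometric polynomial of degree $d\ge1$ cannot satisfy this equation, since the two sides would have degrees $2d$ and $3d$.

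Take such an $n$, put $x=\omega-n\nu_0$, and write $D^0=R_n(x)-B_n/x$. We claim that $R_n\to1$ uniformly on $\Delta(B_n)$ as $n\to\infty$.

- For fixed $j\ne n$, the terms of index $j$ in Eq. (20) tend to zero. They are bounded by the summable sequence $C[|B_j|+\|\varphi_j\|\ln(2+|j|)]$, so their sum also tends to zero.
- Since $|\varphi_n(\nu_0)|\le CB_n$, Eq. (11) bounds the Cauchy integral of index $n$ by $C[B_n\ln(n/B_n)+\|\varphi_n\|]$, which tends to zero.

On the diameter of $\Delta(B_n)$ the remaining pole terms are real. Therefore
$$\mathrm{Im}\,R_n=\pi\sum_{1\le j<\omega/\nu_0}\frac1j\,\varphi_j\Big(\frac\omega j\Big)<0.$$
For large $n$, the map $T=B_n/R_n$ thus satisfies the half-disc criterion. Hence $D^0$ has infinitely many zeros with $\mathrm{Im}\,\omega>0$. By Hurwitz's theorem any finite number of them persists for large $m$, which proves Result 2. ∎

### B. Oscillations of the Order Parameter

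The clusters in Results 1(b) and 2 are also unstable for the nonlinear mean field dynamics. This follows from a standard argument [18], in which constants may depend on the cluster.

Let $\lambda$ be a zero of $D_\parallel$ with the largest real part $\gamma>0$. It exists because $D_\parallel\to1$ at infinity in each half-plane $\mathrm{Re}\,\lambda\ge\gamma'>0$. Let $\xi_1$ be the corresponding real solution of Eq. (4), with $X_\parallel=\mathrm{Re}\,e^{\lambda t}$.

We perturb the cluster by the initial data of $\varepsilon_0\xi_1$, with $\varepsilon_0$ small, and write $\xi=\varepsilon_0\xi_1+\xi_2$. These data respect the reflection symmetry, so $Z$ remains real. The remainder $\xi_2$ starts from rest and solves Eq. (4) with a source of size $O(\sup|\xi|^2)$.

Since $D_\parallel\ne0$ for $\mathrm{Re}\,\lambda\ge3\gamma/2$, the Paley–Wiener theorem shows that a source bounded by $e^{2\gamma t}$ produces a response bounded by $Ce^{2\gamma t}$. By continuity, $\sup|\xi_2|\le C\varepsilon_0^2e^{2\gamma t}$ as long as $\varepsilon_0e^{\gamma t}$ is below a fixed small constant. In this time interval
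$$Z(t)=r+\varepsilon_0e^{\gamma t}\cos(t\,\mathrm{Im}\,\lambda)+O(\varepsilon_0^2e^{2\gamma t}).\tag{21}$$
The modulus of the order parameter therefore departs from $r$ by an amount independent of $\varepsilon_0$. For $K_W+C_0\ln m\le K\le2K_W$, it does so by oscillating at the frequency $\omega_W$ of Eq. (13).

## VI. Conclusions

We have determined, for large inertia, the stability limit of the clusters introduced in [5]. A cluster with given $\Omega_0$ exists on a coupling interval whose length is proportional to $m$. It is spectrally stable up to $K_W\propto\sqrt m$, where both components of the mean field undergo an oscillatory instability. It then remains unstable up to any fixed relative distance from the forward curve. The stability of the whole family, observed numerically at moderate masses, therefore does not extend to large inertia.

Our results are asymptotic and $m_0$ is not explicit, so they do not contradict the simulations of [5] at $m=2$ and $m=6$. On the stable side we have excluded exponential growth, but we have not proved nonlinear stability. The forward curve itself, to which the conjecture of [9] refers, is not covered, because there the edge orbit becomes homoclinic.

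The unstable wave is resonant with the drifting oscillators just beyond $\Omega_0$, which is where whirling clusters are observed [5,9,10]. This suggests that it is their linear precursor. A proof would require the nonlinear saturation of the edge mode, and this is a natural continuation of the present analysis.

## Appendix: The High Harmonics

We prove Eq. (9). We rescale time so that $\Omega=1$, and $o(1)$ refers to the limit $(\epsilon,\eta)\to0$. Since $\bar p_nq_n=|p_n|^2q_n/p_n$, it suffices to show that $q_n/p_n=1+o(1)$ uniformly in $n\ge1$. We read this off the nearest singularity in complex time, in the manner of [19].

*Continuation to complex time.* Choose the origin of $\psi$ so that $\phi=\Theta-\psi$ has zero mean. Then
$$\phi_n=\frac{\eta\,[\sin(\psi+\phi)]_n}{n^2\nu^2-i\epsilon n\nu},\qquad n\ne0.$$
In the algebra norm $\sum|\phi_n|Q^{|n|}$, with $1\le Q\le1/(10\eta)$, the right-hand side is a contraction of the unit ball with constant $e/(10\nu^2)<1/2$. The same number bounds the norms of $\phi$ and $\phi'$. By uniqueness for $Q=1$, the fixed point is our cycle.

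Put $\zeta=(\eta/4)e^{i\psi}=e^{i\nu t}$, which shifts the origin of time, and $F=\eta e^{i\Theta}=4\zeta e^{i\phi}$. The functions $F$, $v$ and $1/v$ are analytic for $5\eta^2/2<|\zeta|<1/40$. The integral defining $M$ gives $M=1+o(1)$ there. The equations of motion are
$$\dot F=ivF,\qquad\dot v=\epsilon(1-v)+\tfrac i2(F-\eta^2/F).$$

By Montel's theorem, every limit point of $\phi$ is analytic in $|\zeta|<1/40$ and vanishes at $\zeta=0$. The limiting equation $(\zeta\partial_\zeta)^2\ln F=F/2$ determines its power series uniquely. Hence $F$ and $v$ converge to
$$F_0=\frac{4\zeta}{(1-\zeta)^2}=-\frac1{\sin^2(t/2)},\qquad v_0=\frac{1+\zeta}{1-\zeta}=i\cot\frac t2.$$
The function $w=vM$ solves the linear equation $\ddot w-\epsilon\dot w+\frac12(F+\eta^2/F)w=0$.

Fix a small $y_0>0$. By continuous dependence on parameters and initial data, $(F,v,w)$ extends analytically and converges to $(F_0,v_0,v_0)$ on the simply connected set
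$$|\mathrm{Re}\,t|\le4,\qquad-y_0/8\le\mathrm{Im}\,t\le5,\qquad|t|\ge y_0/4.\tag{A1}$$

*The singularity.* Starting from $t_1=iy_0/2$, we use $y=F^{-1/2}$ as the independent variable, with $y(t_1)\simeq y_0/4$. Set $H=v^2-F$, so that $H(t_1)\to1$. Then
$$vy=\sqrt{1+y^2H},\qquad\frac{dt}{dy}=\frac{2i}{vy},\qquad\frac{dH}{dy}=\frac{4i\epsilon(1-v)}y+2\eta^2y.$$
As long as $|y^2H|\le1/2$, the last derivative is $o(1)|y|^{-2}$. We integrate along circular arcs and rays in the sector $0<|y|<y_0$, $|\arg y|<3\pi/4$. This shows that the solution exists in the whole sector, with $y^2H=y^2+o(1)$ uniformly. Consequently
$$t-t_*=2i\,\mathrm{arsinh}(y)\,[1+o(1)]$$
for some $t_*=o(1)$.

Since $dt/dy$ is close to $2i$, this map is one-to-one. Its image contains the half-disc $|t-t_*|<y_0$, $\mathrm{Im}(t-t_*)>0$, which meets the set (A1) in a connected region containing $t_1$. In this half-disc,
$$F=F_0(t-t_*)[1+o(1)],\qquad v=v_0(t-t_*)[1+o(1)].$$
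There $v^{-2}$ is bounded, so the equation $\dot M=\epsilon(M-v^{-2})$ gives $M=1+o(1)$.

*The coefficients.* We have $\eta a_\perp=(F+\eta^2/F)/2$ and $\eta a_\parallel=i(F-\eta^2/F)/2$. Let $\mu=1$ in the first case and $\mu=i$ in the second, and put $\zeta_*=e^{i\nu t_*}$. The previous estimates and periodicity show that, for $1/2\le|\zeta/\zeta_*|<1$, both $\eta p$ and $\eta q$ have the form
$$P(\zeta/\zeta_*)+\frac{o(1)}{|1-\zeta/\zeta_*|^3},\qquad P(\zeta)=\frac\mu2F_0v_0=2\mu\sum_{n\ge1}n^2\zeta^n.$$
We apply Cauchy's formula on the circle $|\zeta/\zeta_*|=n/(n+1)$, where the angular integral of $|1-\zeta/\zeta_*|^{-3}$ is $O(n^2)$. The $n$-th Laurent coefficients of $\eta p$ and $\eta q$ are then both $2\mu n^2\zeta_*^{-n}[1+o(1)]$, uniformly in $n\ge1$. Their ratio is $q_n/p_n$, which proves Eq. (9). ∎
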